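\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand\LOGCFL{\mathrm{LOGCFL}}
\newcommand\FO{\mathrm{FO}}
\newcommand\FObit{\mathrm{FO}_{\mathrm{bit}}}
\newcommand\QGrp{Q_{\mathrm{Grp}}}
\newcommand\Qun{Q_{\mathrm{Grp}}^{\mathrm{un}}}
\newcommand\pad{\mathrm{pad}}
\newcommand\mn{\mathrm{min}}
\newcommand\mx{\mathrm{max}}

\begin{document}

\title{\Large\bf A Direct Approach to LOGCFL without BIT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lautemann, McKenzie, Schwentick and Vollmer proved that one groupoidal
quantifier captures LOGCFL without the BIT predicate, and that Greibach's
hardest context-free language, with a neutral symbol added, is
LOGCFL-complete under quantifier-free BIT-free projections. Their proof
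first obtains a description with BIT and then eliminates the predicate.
We give a short proof in which BIT never appears. A pushdown automaton
that is shown the list of all tuples of input positions sufficiently often
can carry out a logspace reduction by itself, and a quantifier over tuples
supplies exactly this list. We also shorten the proof that BIT cannot be
eliminated when the quantifiers are unary.
\end{abstract}

\section{Introduction}

In their study of uniform circuits \cite{BIS}, Barrington, Immerman and
Straubing described $\mathrm{NC}^1$ by first-order formulas whose
quantifiers evaluate products in a finite monoid. Such formulas need
built-in arithmetic, in the form of the BIT predicate, to get beyond the
regular languages. B\'edard, Lemieux and McKenzie \cite{BLM} dropped
associativity. The word problems then become context-free, and the
corresponding \emph{groupoidal} quantifiers, again with BIT, describe
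LOGCFL.

Lautemann, McKenzie, Schwentick and Vollmer \cite[Section 4.2]{LMSV}
discovered that groupoidal quantifiers can do without BIT:
\begin{itemize}
\item Greibach's hardest context-free language \cite{Gre}, padded with a
neutral symbol, is complete for LOGCFL under quantifier-free projections
without BIT;
\item consequently a single quantifier over a fixed groupoid describes
every language in LOGCFL, and neither nesting nor BIT adds anything.
\end{itemize}
Later work, such as that of Kontinen and Vollmer \cite{KV}, builds on this
theorem, and we know of no other proof of it. The argument in \cite{LMSV}
uses (1) the completeness of a groupoid word problem under DLOGTIME
reductions, (2) the first-order definability of DLOGTIME with BIT, (3) the
definability of BIT from addition and multiplication, (4) groupoidal
definitions of these two operations, and (5) an induction that merges the
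resulting nested quantifiers into one, while keeping the inner languages
and their complements context-free. Greibach's theorem is applied at the
end.

Here we replace all of (1)--(5) by one pushdown automaton, starting from
the definition of LOGCFL. A logspace reduction is computed by a finite
transducer with several heads. Our automaton keeps the lexicographic rank
of the tuple of head positions, in unary, on top of its stack. By counting
down along the list of all tuples, it finds out what the heads see. At
that moment the rest of its stack is uncovered, so it can process the
output of the transducer. Two more copies of the list restore the rank and
update it.

The idea of simulating two-way heads on many copies of a word, with the
stack carrying a position from one copy to the next, goes back to
Sudborough \cite{Sud75,Sud78}, who used it to construct logspace
reductions. Our contribution is an arrangement of this idea in which the
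reduction has nothing left to compute. The final passage to Greibach's
language by padding follows \cite{LMSV}.

Section 2 fixes the framework. Section 3 constructs the automaton.
Section 4 derives the theorem, and then gives an independent short proof
of the companion result of \cite{LMSV} on unary quantifiers. Section 5
concludes.

\section{Preliminaries}

\subsection{Complexity theory}

Inputs are nonempty words $w=w_1\cdots w_n$ over an alphabet $\Sigma$. A
language $A$ is in LOGCFL if there are a logspace computable function $f$
and a context-free language $K$ such that $w\in A$ iff $f(w)\in K$. We use
the classical description of logarithmic space by heads
\cite{Har}, and recall its proof by counters \cite{FMR}.

\begin{defi}
The \emph{view} of a tuple $\bar x\in\{1,\dots,n\}^k$ in $w$ is
\[
\bigl(w_{x_1},\ \{i\mid x_i=1\},\ \{i\mid x_i=n\}\bigr).
\]
Views are letters of a finite alphabet $\Gamma$ that depends only on
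$\Sigma$ and $k$.

A \emph{$k$-head transducer} has finitely many states and heads
$x_1,\dots,x_k$, which start at position $1$ and never leave the input.
The state and the view of $\bar x$ determine whether it halts. If it does
not, they determine a new state, a possibly empty output word, and a move
$x_i\leftarrow x_i+\delta$ of one head, with $\delta\in\{-1,0,1\}$.
\end{defi}

\begin{lemma}\label{heads}
Every logspace computable function is computed, on inputs of length
$n\ge2$, by a $k$-head transducer for some $k$.
\end{lemma}

\begin{proof}
Take a logspace machine with one binary work tape, initially all zero. Let
$x_1$ be its input head. Keep the scanned work bit, and any visit to an
end marker, in the state. Read the work tape on each side of the scanned
cell as a binary number, with the least significant bit nearest to that
cell. Both numbers stay below $n^c$, for a constant $c$ and all $n\ge2$.

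A move on the work tape replaces one number $a$ by $2a$ or $2a+1$, and
divides the other by $2$ with remainder. To do either, transfer the number
to a third counter, two units for one or one for two, and transfer it
back. This takes only increments, decrements and zero tests. Store each
counter as $c$ digits in base $n$, a head at position $j$ standing for the
digit $j-1$. The view tells which digits are $0$ and which are $n-1$, so
the finite control can test for zero and propagate carries.
\end{proof}

\subsection{The first-order framework}

Variables range over the positions $1,\dots,n$. The logic FO has the
letter predicates $P_a$, the relations $=$ and $<$, and the constants
$\mn$ and $\mx$. The logic $\FObit$ also has $\mathrm{BIT}(x,y)$, which
says that the $x$th least significant bit of $y$ is $1$.

Let $L$ be a language over an ordered alphabet $(b_1,\dots,b_s)$. Formulas
$\phi_1(\bar x),\dots,\phi_{s-1}(\bar x)$ transform $w$ into a word with
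one letter for each value of $\bar x$, taken in lexicographic order. That
letter is $b_i$ for the least $i$ such that $\phi_i(\bar x)$ holds, and
$b_s$ if there is no such $i$. The formula
$Q_L\bar x[\phi_1,\dots,\phi_{s-1}]$ says that this word is in $L$. The
quantifier is \emph{groupoidal} if $L$ is context-free, and \emph{unary}
if $\bar x$ is a single variable.

We call the transformation a \emph{quantifier-free projection} if the
$\phi_i$ are quantifier-free and apply letter predicates to one and the
same variable only. Each output position then depends on at most one input
letter.

\subsection{Groupoids and the hardest language}

A groupoid is a finite set $G$ with an arbitrary binary operation. For
$S\subseteq G$, the context-free language $\mathcal W(S,G)$ consists of
the words over $G$ that have a bracketing with value in $S$. The class
$Q_G\FO$ consists of the languages defined by one quantifier
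$Q_{\mathcal W(S,G)}$ applied to FO formulas, and $\QGrp\FO$ is the union
of these classes over all $G$. In $\FO(\QGrp)$ and $\FObit(\QGrp)$,
groupoidal quantifiers may be nested freely. We write $\Qun$ when only
unary ones are allowed.

\begin{thm}[Greibach \cite{Gre}]\label{greibach}
There is a context-free language $H\subseteq\Delta^*$ such that, for every
context-free language $L$, some homomorphism $h$ satisfies
$u\in L\iff h(u)\in H$ for all nonempty words $u$.
\end{thm}

As Greibach defines it, $H$ contains the empty word and no word of length
one. Let $e\notin\Delta$, and let $\pad(H)$ consist of the words that fall
into $H$ when every $e$ is deleted. This is an inverse homomorphic image
of $H$, so it is context-free.

\section{A pushdown simulation of logspace reductions}

Fix $k$, let $|w|=n\ge2$, and put $N=n^k$. The \emph{rank} of a tuple
$\bar x$ is its index in the lexicographic order,
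\[
y=\sum_{i=1}^k (x_i-1)\,n^{k-i}\ \in\{0,\dots,N-1\}.
\]
The \emph{table} of $w$ is the word $T(w)=t_0t_1\cdots t_{N-1}$ over
$\Gamma$, where $t_y$ is the view of the tuple of rank $y$. Only its last
letter shows all heads at $n$. An automaton reading consecutive copies of
$T(w)$ therefore knows where each copy ends.

Suppose that a pushdown automaton (PDA) has exactly $y<N$ special symbols,
called \emph{pebbles}, on top of its stack. A \emph{sweep} reads one copy
of $T(w)$ as follows. Pop one pebble for each letter, as long as pebbles
remain. The first letter for which none remains is $t_y$. Then push one
pebble for each later letter of the copy:
\[
\underbrace{t_0\ \cdots\ t_{y-1}}_{\text{pop}}\quad t_y\quad
\underbrace{t_{y+1}\ \cdots\ t_{N-1}}_{\text{push}}.
\]
A sweep thus finds $t_y$, and uncovers the stack beneath the pebbles at
that moment. It leaves $N-1-y$ pebbles, so \emph{a second sweep restores
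the original $y$ pebbles}.

\begin{thm}\label{table}
For every $A\in\LOGCFL$ there are integers $k,m$ and a context-free
language $L$ such that, for all $w$ of length $n\ge2$,
\[
w\in A\iff T(w)^{n^m}\in L.
\]
\end{thm}

\begin{proof}
Let $f$ reduce $A$ to a context-free language $K$. Let $M$ be a $k$-head
transducer for $f$, given by Lemma~\ref{heads}. Let $P$ be a PDA that
accepts $K$ by final state and never removes its bottom symbol.

We construct a PDA $P'$. Its finite control holds the states of $M$ and
$P$. Its stack holds the stack of $P$, covered by $y$ pebbles, where $y$
is the rank of the tuple of head positions of $M$. Initially $y=0$. One
step of $M$ takes three copies of $T(w)$.
\begin{enumerate}
\item \emph{Look up.} Perform a sweep. The letter $t_y$ is the current
view of $M$, and so determines its next step. Let this step output $v$ and
move head $i$ by $\delta$. While the stack of $P$ is uncovered, simulate
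any sequence of moves of $P$ that reads exactly $v$. Update the state of
$M$, remember $i$ and $\delta$, and finish the sweep.

\item \emph{Restore.} Perform another sweep. There are $y$ pebbles again.

\item \emph{Move.} Read a third copy. For each letter that shows
$x_1=\dots=x_i=1$, push a pebble if $\delta=1$, and pop one if
$\delta=-1$. There are $n^{k-i}$ such letters. The number of pebbles
becomes $y+\delta n^{k-i}$, which is the rank of the new head positions.
\end{enumerate}
If the look-up shows that $M$ halts, then $P'$ instead lets $P$ make any
number of $\epsilon$-moves. If $P$ is then in a final state, $P'$ skips
the remaining input and accepts.

The description of $P'$ does not involve $n$. Let $L$ be its language. On
sufficiently many copies of $T(w)$, the runs of $P'$ follow the unique
computation of $M$ on $w$, together with an arbitrary computation of $P$
on the output $f(w)$. Hence $P'$ accepts iff $f(w)\in K$, that is, iff
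$w\in A$.

It remains to count the copies. If $M$ has $q$ states, it passes through
at most $qN$ configurations, since it halts and so repeats none. Thus
$3qn^k$ copies suffice. Choose $m$ with $2^{m-k}\ge3q$. Then
$n^m\ge3qn^k$ for all $n\ge2$.
\end{proof}

\section{First-order logic with groupoidal quantifiers}

\subsection{One quantifier captures LOGCFL}

We can now prove the main theorem of \cite{LMSV}. A tuple of variables
$\bar x$ lists the table, unused variables $\bar u$ in front of it repeat
the table, and variables $\bar z$ behind it make room for Greibach's
homomorphism.

\begin{thm}\label{main}
\leavevmode
\begin{itemize}
\item[(a)] The language $\pad(H)$ is complete for $\LOGCFL$ under
quantifier-free projections without BIT.
\item[(b)] One fixed groupoid $G$ satisfies $\LOGCFL\subseteq Q_G\FO$,
with quantifier-free formulas under the groupoidal quantifier.
\end{itemize}
\end{thm}

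\begin{proof}
(a) Being context-free, $\pad(H)$ is in LOGCFL. Given $A\in\LOGCFL$, take
$k,m,L$ from Theorem~\ref{table}, and take $h$ for $L$ from
Theorem~\ref{greibach}.

For $t\in\Gamma$, let $V_t(\bar x)$ say that $\bar x$ has view $t$. This
is a conjunction of one atom $P_a(x_1)$ and of possibly negated equations
$x_i=\mn$ and $x_i=\mx$. List the pairs $(t,j)$ with $t\in\Gamma$ and
$1\le j\le|h(t)|$ lexicographically. For a large enough constant $r$,
assign to them, in increasing order, distinct tuples
$\bar c_{t,j}\in\{\mn,\mx\}^r$. Use the variables
$(\bar u,\bar x,\bar z)$, of lengths $m,k,r$. Put $e$ last in the output
alphabet, and for $b\in\Delta$ set
\[
\phi_b\ :=\ \mn\ne\mx\ \wedge
\bigvee_{(t,j):\ h(t)_j=b}\bigl(V_t(\bar x)\wedge\bar z=\bar c_{t,j}\bigr),
\]
where $h(t)_j$ is the $j$th letter of $h(t)$.

Let $n\ge2$, and fix $\bar u$ and a tuple $\bar x$ with view $t$. As
$\bar z$ runs through its values, the formulas produce $h(t)$,
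interspersed with $e$'s. So the whole output, with the $e$'s deleted, is
$h\bigl(T(w)^{n^m}\bigr)$. This word is in $H$ iff $T(w)^{n^m}\in L$, that
is, iff $w\in A$.

To cover $n=1$, pick any $d\in\Delta$ and add to $\phi_d$ the disjunct
$\mn=\mx\wedge\bigvee_{a\in\Sigma\setminus A}P_a(x_1)$. A one-letter input
is then mapped to $e\in\pad(H)$ if it is in $A$, and to $d\notin\pad(H)$
otherwise. All the formulas are quantifier-free and inspect only the
letter at $x_1$.

(b) We use the standard groupoid of a grammar (see \cite{BLM}). Take a
grammar in Chomsky normal form for the nonempty words of $\pad(H)$. Let
$G$ consist of all sets of nonterminals, with the product
\[
X\cdot Y=\{C\mid C\to DE\text{ is a rule for some }D\in X,\ E\in Y\}.
\]
For a letter $b$, put $g(b)=\{C\mid C\to b\text{ is a rule}\}$. By
induction on $l$, a nonterminal derives $b_1\cdots b_l$ iff it belongs to
the value of some bracketing of $g(b_1)\cdots g(b_l)$. Let $S$ consist of
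the sets containing the start symbol. Renaming each output letter $b$ to
$g(b)$ turns the projection in (a) into a quantifier-free projection from
$A$ to $\mathcal W(S,G)$.
\end{proof}

The collapse of the other logics follows from the usual upper bound, which
we include for completeness.

\begin{coro}
$Q_G\FO=\QGrp\FO=\FO(\QGrp)=\FObit(\QGrp)=\LOGCFL$.
\end{coro}

\begin{proof}
Only $\FObit(\QGrp)\subseteq\LOGCFL$ remains. LOGCFL is the class accepted
in polynomial time by nondeterministic logspace machines with an auxiliary
pushdown \cite{Sud78}, and it is closed under complement \cite{BCDRT}. One
such machine can call another by placing a marker on the pushdown and
clearing down to the marker afterwards.

By induction, every formula has such a machine, which takes a word and an
assignment as input. Atoms are decidable in logspace. Negation is handled
by complementation, and conjunction by two calls. For $Q_L$, which
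includes $\exists$ and $\forall$ as special cases, simulate a PDA for $L$
without $\epsilon$-moves. Enumerate the tuples on the work tape, guess the
letter produced by each, and verify it by calls for the $\phi_i$ and their
negations. There are polynomially many calls.
\end{proof}

\subsection{Unary quantifiers}

For unary quantifiers BIT does add power \cite[Section 4.3]{LMSV}. We keep
the strategy of that proof, but replace its analysis of Boolean operations
on bounded strings by a labelling of positions. See \cite{Sch} for a
related result on counting quantifiers.

Call a relation \emph{Presburger} if it is first-order definable in
$(\mathbb N,+)$. Every such relation is a Boolean combination of integer
linear inequalities and congruences \cite{Pre}. The vectors of letter
counts of the words in a context-free language form a semilinear, hence
Presburger, set \cite{Par}.

\begin{thm}\label{unary}
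For every $\FO(\Qun)$ formula $\phi(\bar y)$, the relation
$\{(n,\bar y)\mid 0^n\models\phi(\bar y)\}$ is Presburger.
\end{thm}

\begin{proof}
We use induction on $\phi$. Atoms, connectives and ordinary quantifiers
are immediate, so let $\phi=Q_Lx[\phi_1,\dots,\phi_{s-1}]$. Write
$\bar p=(n,\bar y)$. Express the $\phi_i$ as Boolean combinations of
linear inequalities $\alpha_1,\dots,\alpha_r$ in $(x,\bar p)$ and of
linear congruences with a common modulus $d$. The finitely many residue
classes of $\bar p$ modulo $d$ can be treated separately, so fix one.

After negating $\alpha_j$ if necessary, the positions $x\in\{1,\dots,n\}$
that satisfy it form an initial segment. Its length $c_j(\bar p)$ is the
largest such $x$, or $0$ if there is none. Hence $c_j$ has a Presburger
graph.

Label each position $x$ by $x\bmod d$ and by the $r$ truth values of the
$\alpha_j$. Let $u(\bar p)$ be the word of labels. A label determines the
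truth of every $\phi_i$, so there is a fixed letter-to-letter homomorphism
$g$ such that $\phi$ holds iff $g(u(\bar p))\in L$.

Let $R$ be the regular set of label words in which the residues run
through $1,2,\dots$ modulo $d$ and each of the $r$ tracks of truth values
lies in $1^*0^*$. A word in $R$ is determined by its length and the number
of ones on each track. Let $S$ be the set of these $(r+1)$-tuples for the
words of the context-free language $R\cap g^{-1}(L)$. Each entry is a sum
of letter counts, so $S$ is Presburger. Since $u(\bar p)\in R$, the
formula $\phi$ holds iff $(n,c_1(\bar p),\dots,c_r(\bar p))\in S$.
\end{proof}

\begin{coro}
$\FO(\Qun)\subsetneq\FObit(\Qun)$, and majority of pairs is not definable
in FO with unary majority quantifiers.
\end{coro}

\begin{proof}
The sentence ``exactly one $x$ satisfies $\mathrm{BIT}(x,\mx)$'' says that
$n$ is a power of two. This set of lengths is not ultimately periodic, so
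it is not Presburger, and Theorem~\ref{unary} gives the first claim. The
second follows because unary majority is a groupoidal quantifier, while
BIT is definable in FO with majority of pairs \cite{BIS}.
\end{proof}

\section{Conclusion}

The proof of Theorem~\ref{main} shows why one groupoidal quantifier needs
no built-in arithmetic. The only operations required are
$y\mapsto N-1-y$ and $y\mapsto y\pm n^{k-i}$, and a stack performs both by
counting along the lexicographic list of tuples. The formulas do not even
mention $<$. The order enters only through that list and the constants
$\mn$ and $\mx$.

The arity of the quantifier grows with the space used by the reduction.
The construction therefore does not address the question, raised in
\cite{LMSV}, of whether $\FObit(\Qun)$ is all of LOGCFL.

\end{document}
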